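\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\poly}{poly}
\newcommand{\na}{\mathrm{N}_{\mathrm{a}}}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\pab}[1]{\langle #1 \rangle}

\begin{document}

\title{Autarkies and satisfiability in time\\ subexponential in the deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conjunctive normal forms $F$, with boolean or non-boolean variables, under the parameter $k = \delta^*(F)$, the \emph{maximal deficiency}. Kullmann showed that the \emph{lean kernel} of $F$, and an autarky realising it, can be computed in polynomial time for each fixed $k$, and asked whether this task is fixed-parameter tractable. We solve it in deterministic time $2^k \cdot \poly(\|F\|)$.

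Our main result concerns the factor $2^k$, which since Szeider's algorithm has been the best known bound even for satisfiability. For every $\ve > 0$ we give a randomised polynomial-time reduction from $F$ to a 3-CNF with $O_{\ve}(k)$ clauses. It preserves unsatisfiability always, and satisfiability with probability at least $2^{-\ve k}$. Hence, for randomised algorithms, satisfiability, leanness and the lean kernel are subexponential in $k$ if and only if 3-SAT is subexponential. With the recently reported subexponential algorithms for 3-SAT, all three are solved in randomised time $2^{O(k/(\log\log k)^{1/6})} \cdot \poly(\|F\|)$.

\medskip\noindent
\textbf{Keywords:} generalised clause-sets, autarkies, lean kernel, deficiency, minimal unsatisfiability, matchings, fixed-parameter tractability, subexponential time
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{autarky} for a clause-set $F$ is a partial assignment satisfying every clause it touches. The clauses touched by no autarky form the \emph{lean kernel} of $F$, which is empty exactly if $F$ is satisfiable. This article is about the complexity of computing the lean kernel when $F$ has few more clauses than variables. Subsections \ref{sec:introdef} and \ref{sec:introsub} give the background, and Subsection \ref{sec:introover} presents the results.

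\subsection{The deficiency as a parameter}
\label{sec:introdef}

The \emph{deficiency} $\delta(F)$ of a boolean clause-set is the number of clauses minus the number of variables, and $k = \delta^*(F)$ is the largest deficiency of a subset of $F$. Minimally unsatisfiable clause-sets have positive deficiency \cite{AL}, so $k = 0$ implies satisfiability. For larger $k$ the following is known.
\begin{itemize}
\item Satisfiability is decidable in polynomial time for fixed $k$ \cite{K00,FKS}. Szeider \cite{Sz} obtained the bound $2^k \cdot \poly$, and Kullmann \cite[Theorem 2.3.5]{K11} extended it to non-boolean variables. We know of no later improvement of the base $2$. The algorithms for the more general problem of MaxSAT above the matching number \cite{CGJ,ABB} have larger bases, the best being $2.83$.
\item The lean kernel of a boolean clause-set is computable in polynomial time for fixed $k$ \cite{K00}. The central theorem of \cite{K11} (Theorem 1.10.3) covers non-boolean variables and also finds the autarky. It runs through all partial assignments to $k$ variables, so the degree of the polynomial grows with $k$. Whether these tasks, or just the decision of leanness, are fixed-parameter tractable is asked in \cite[Subsection 1.12.1]{K11}.
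\end{itemize}

\subsection{Subexponential time}
\label{sec:introsub}

Since $k$ is at most the number of clauses, any bound in terms of $k$ is also a bound for 3-SAT in terms of the number of clauses. The Exponential Time Hypothesis would therefore exclude time $2^{o(k)} \cdot \poly$ \cite{IPZ}. Two manuscripts of October 2026 \cite{OAI,Cla} report refutations of that hypothesis. We use the following bound, in the form adopted in \cite[Assumption 4.3]{KPSXZ}:
\begin{quote}
\textbf{(S)} Satisfiability of a 3-CNF with $M \ge 2$ clauses is decidable in deterministic time $2^{O(M/\sqrt{\log M})}$.
\end{quote}
Statement (S) enters only in Corollary \ref{cor:subexp}. All other results are independent of it.

Kundu, Panolan, Saurabh, Xue and Zehavi \cite{KPSXZ} transfer such bounds to many parameterised problems by reductions \emph{to} 3-SAT. They also exhibit problems for which a transfer would imply $\mathrm{FPT} = \mathrm{W[1]}$. Closest to our subject is their treatment of MaxSAT above half the number of clauses, which starts from a kernel with linearly many clauses. For the deficiency we know of no such kernel. Even minimally unsatisfiable clause-sets of deficiency $2$, with every literal occurring twice, can have arbitrarily many variables: take the implications $v_1 \to v_2 \to \dots \to v_n \to v_1$ together with $\{v_1, \dots, v_n\}$ and $\{\ol{v_1}, \dots, \ol{v_n}\}$. Our task is thus to get rid of all but $O(k)$ variables at subexponential cost.

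\subsection{Overview and main results}
\label{sec:introover}

\textbf{Section \ref{sec:prelim}} fixes the notation and lists the known facts we use. In \textbf{Section \ref{sec:aut}} we show that the lean kernel is no harder than satisfiability at the same maximal deficiency (Theorem \ref{thm:oracle}). This gives deterministic time $2^k \cdot \poly$ and answers the question from \cite{K11} (Corollary \ref{cor:fpt}).

The remaining sections deal with satisfiability. \textbf{Section \ref{sec:red}} provides reductions after which setting any variable lowers the maximal deficiency. A literal with many occurrences, or one starting a long sequence of implications, then lowers it by a large amount. \textbf{Section \ref{sec:forced}} describes the literals which are true in all satisfying assignments. In \textbf{Section \ref{sec:safe}} this description yields the main tool, Theorem \ref{thm:safe}. If no large decrease is available and there are many more than $k$ variables, then a short random walk finds a literal which, with probability close to $1$, can be set to true without losing satisfiability.

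\textbf{Section \ref{sec:main}} contains the main result, the reduction to 3-SAT (Theorem \ref{thm:main}). It shows that satisfiability, leanness and the lean kernel have randomised algorithms subexponential in $k$ exactly if 3-SAT has one subexponential in the number of clauses (Corollary \ref{cor:equiv}). With (S) we obtain randomised time
\begin{displaymath}
  2^{O(k/(\log\log k)^{1/6})} \cdot \poly
\end{displaymath}
for all three (Corollary \ref{cor:subexp}). We have not been able to make this bound deterministic. This and other open problems are discussed in \textbf{Section \ref{sec:open}}.

\section{Preliminaries}
\label{sec:prelim}

We follow the notation of \cite{K11}. A variable $v$ has a finite non-empty domain $D_v$, and a \textbf{literal} is a condition ``$v \ne \ve$'' with $\ve \in D_v$. A \textbf{clause} is a finite set of literals with distinct variables, read as a disjunction. A \textbf{(generalised) multi-clause-set} $F$ is a finite family of clauses, read as a conjunction. Repeated clauses are treated as different objects, and $F' \le F$, $F + F'$, $F - F'$ refer to families. The empty clause is $\bot$ and the empty family is $\top$.

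The numbers of clauses, variables and literal occurrences are $c(F)$, $n(F)$ and $\ell(F)$. ``Polynomial'' refers to $\|F\| := c(F) + \ell(F) + \sum_{v \in \var(F)} |D_v|$. We obtain $\vp * F$ by applying the partial assignment $\vp$, that is, by removing satisfied clauses and falsified literals. For a set $V$ of variables we obtain $V * F$ by \textbf{crossing out} all literals over $V$, keeping all clauses.

The lean kernel is denoted by $\na(F)$, and $F$ is \textbf{lean} if $\na(F) = F$. An autarky $\vp$ is \textbf{maximal} if $\vp * F = \na(F)$. We set
\begin{displaymath}
  \wn(F) := \sum_{v \in \var(F)} (|D_v| - 1), \qquad \delta(F) := c(F) - \wn(F), \qquad \delta^*(F) := \max_{F' \le F} \delta(F').
\end{displaymath}
We call $F' \le F$ \textbf{tight} if $\delta(F') = \delta^*(F)$. If $F$ itself is the only tight $F' \le F$, then $F$ is \textbf{matching lean}.

For boolean variables we write literals as $v$ and $\ol v$. By $\pab{x_1, \dots, x_m}$ we denote the partial assignment making the literals $x_1, \dots, x_m$ true, and by $\#_x(F)$ the number of occurrences of the literal $x$. Let $\nu(F)$ be the size of a maximum matching in the bipartite graph joining each clause to its variables. On the sub-families of $F$, the function $\nu$ is the rank function of a transversal matroid.

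\begin{lem}[known facts; the numbers refer to \cite{K11}]\label{lem:known}
Let $F$ be a generalised multi-clause-set.
\begin{enumerate}
\item\label{k:nu} $\delta^*(F)$ is computable in polynomial time. For boolean $F$ we have $\delta^*(F) = c(F) - \nu(F)$. (Lemmas 1.7.2, 1.7.4.)
\item\label{k:tight} Every tight $F' \le F$ equals $\vp * F$ for some autarky $\vp$, and so is satisfiability-equivalent to $F$. There is a smallest tight $F'$, the \textbf{matching lean kernel}. It is matching lean, and it is computable, together with $\vp$, in polynomial time. (Lemma 1.9.3, Corollary 1.9.7, Lemma 1.10.1.)
\item\label{k:tarsi} If $F$ is minimally unsatisfiable, then $\delta(F) \ge 1$. (Corollary 1.9.9.)
\item\label{k:match} If $F$ is boolean and satisfiable, then there are a satisfying assignment $\psi$ and a matching of size $\nu(F)$ such that, under $\psi$, each matched variable satisfies the clause it is matched to. (Corollary 1.8.5, building on \cite{FKS}.)
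\item\label{k:bool} In polynomial time one can compute a satisfiability-equivalent boolean $F^*$ with $\delta^*(F^*) \le \delta^*(F)$, and translate satisfying assignments of $F^*$ back to $F$. (Proof of Theorem 2.3.5.)
\item\label{k:sz} Satisfiability of $F$ is decidable in time $2^{\delta^*(F)} \cdot \poly(\|F\|)$. (Theorem 2.3.5, building on \cite{Sz}.)
\end{enumerate}
\end{lem}

By Part \ref{k:nu}, crossing out one boolean variable raises $\delta^*$ by at most $1$. Moreover, a matching lean boolean $F$ has $\nu(F) = n(F)$, so its maximum matchings cover all variables.

\section{Autarkies via satisfiability decision}
\label{sec:aut}

The lean kernel can be computed by repeatedly crossing out the variables of a refutation; see \cite{KLM} and \cite[Subsection 1.5.2]{K11}. In \cite[Section 1.10]{K11} this method is set aside, because crossing out can raise the maximal deficiency. However, if the variables are those of a minimally unsatisfiable subset, and that subset is dropped, then the maximal deficiency falls. The computation is the one in \cite[Lemma 1.9.3]{K11}.

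\begin{lem}\label{lem:cross}
Let $M \le F$ be minimally unsatisfiable, $V := \var(M)$ and $F' := V * (F - M)$. Then $\delta^*(F') \le \delta^*(F) - 1$, and the autarkies for $F$ are exactly the autarkies for $F'$ which use no variable of $V$.
\end{lem}
\begin{proof}
Every $G' \le F'$ has the form $V * G$ with $G \le F - M$. We have $\delta^*(F) \ge \delta(M + G) = \delta(M) + \delta(G') \ge 1 + \delta(G')$.

Suppose an autarky for $F$ touches $M$. The untouched clauses of $M$ form a proper subset, which is satisfiable, and the autarky satisfies the others. So $M$ would be satisfiable. Hence autarkies for $F$ avoid $V$. For assignments avoiding $V$, the autarky conditions for $F$ and $F'$ coincide.
\end{proof}

\begin{thm}\label{thm:oracle}
For a generalised multi-clause-set $F$ with $\delta^*(F) = k$, a maximal autarky and $\na(F)$ are computable in polynomial time, given an oracle for the satisfiability of boolean multi-clause-sets of maximal deficiency at most $k$.
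\end{thm}
\begin{proof}
The oracle also lets us \emph{find} satisfying assignments. Given a satisfiable boolean $G$ with $\delta^*(G) \le k$, first replace it by its matching lean kernel. If now a literal $x$ occurs in a clause $C$ of $G$, then $\delta^*(\pab{x} * G) \le \delta^*(G - \{C\}) + 1 \le k$. Choose an occurring literal $x$, and continue with $\pab{x} * G$ if this is satisfiable. Otherwise $\ol x$ occurs as well, and we continue with $\pab{\ol x} * G$. By Lemma \ref{lem:known}, Part \ref{k:bool}, decision and search extend to generalised multi-clause-sets.

As long as the current $F$ is unsatisfiable, compute a minimally unsatisfiable $M \le F$ by trying to delete each clause in turn, and pass to $F'$ as in Lemma \ref{lem:cross}. All queries have maximal deficiency at most $k$, and there are at most $k$ rounds.

Let $V$ be the set of all variables crossed out, and let $\vp$ be a total satisfying assignment of the final multi-clause-set. By Lemma \ref{lem:cross}, $\vp$ is an autarky for the original $F$ with $\var(\vp) = \var(F) \sm V$, and every autarky for $F$ avoids $V$. So $\vp$ is maximal.
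\end{proof}

With Lemma \ref{lem:known}, Part \ref{k:sz} we obtain:

\begin{corol}\label{cor:fpt}
A maximal autarky and the lean kernel of a generalised multi-clause-set $F$ are computable in deterministic time $2^{\delta^*(F)} \cdot \poly(\|F\|)$.
\end{corol}

\section{Reductions}
\label{sec:red}

In Sections \ref{sec:red}--\ref{sec:safe} all multi-clause-sets are boolean. Besides the matching lean kernel we use two reductions. The first is the well-known singular DP-reduction.

\begin{lem}\label{lem:dp}
Let $\var(x) \in \var(F)$ and $\#_x(F) \le 1$. Obtain $F'$ by replacing the clauses containing $\var(x)$ by their non-tautological resolvents on this variable. Then $F'$ is satisfiability-equivalent to $F$, and $c(F') < c(F)$ and $\delta^*(F') \le \delta^*(F)$.
\end{lem}
\begin{proof}
Only the last claim needs proof. If $G' \le F'$ contains no resolvent, then $G' \le F$. Otherwise replace each resolvent in $G'$ by its parent containing $\ol x$, and add the one clause containing $x$. This adds exactly one clause and one variable, and so gives $G \le F$ with $\delta(G) = \delta(G')$.
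\end{proof}

The second reduction deletes an occurrence of a literal $x$ if, once $x$ is true, the clause can be satisfied by an autarky anyway. (For such conditional uses of autarkies compare \cite{KHB}.) If it does not apply, then every occurrence of $x$ contributes to lowering the maximal deficiency.

\begin{lem}\label{lem:gain}
Let $F$ be matching lean, and let the literal $x$ occur exactly in $C_1, \dots, C_m$, where $m \ge 2$. Let $\vp_0$ be a partial assignment not using $\var(x)$, such that every total satisfying assignment of $F$ which makes $x$ true extends $\vp_0$. Let $\vp$ be $\vp_0$ extended by $\pab{x}$, and obtain $F_i$ from $F$ by deleting $x$ from $C_i$.
\begin{enumerate}
\item If $\delta^*(\vp * F_i) = \delta^*(\vp * F)$, then $F_i$ is satisfiability-equivalent to $F$ and $\delta^*(F_i) \le \delta^*(F)$. We then call this occurrence of $x$ \textbf{deletable}.
\item If none of the $m$ occurrences is deletable, then $\delta^*(\vp * F) \le \delta^*(\vp_0 * F) - m + 1$.
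\end{enumerate}
\end{lem}
\begin{proof}
Let $G := \vp * F$. If $\vp_0$ satisfies $C_i$, then $\vp * F_i = G$. Otherwise $\vp * F_i = G + \{R_i\}$, where $R_i$ is $C_i$ with $\var(\vp)$ crossed out.

For Part 1, a tight sub-family of $G$ is also tight in $\vp * F_i$, so $G$ and $\vp * F_i$ are satisfiability-equivalent. Consider a total satisfying assignment of $F$. If it makes $x$ false, then it satisfies $F_i$. If it makes $x$ true, then it extends $\vp$; so $G$ is satisfiable, and hence so are $\vp * F_i$ and $F_i$. Conversely, $F_i$ implies $F$.

Deleting one literal occurrence raises the deficiency of a sub-family by at most $1$. Proper sub-families of $F$ have deficiency below $\delta(F)$, and $\delta(F_i) = \delta(F)$ since $m \ge 2$. Thus $\delta^*(F_i) \le \delta^*(F)$.

For Part 2, all $R_i$ exist and satisfy $\nu(G + \{R_i\}) = \nu(G)$. As $\nu$ is a matroid rank function, $G' := G + \{R_1\} + \dots + \{R_m\}$ has $\nu(G') = \nu(G)$, that is, $\delta^*(G') = \delta^*(G) + m$. But $G'$ arises from $\vp_0 * F$ by crossing out $\var(x)$, and so $\delta^*(G') \le \delta^*(\vp_0 * F) + 1$.
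\end{proof}

We call $F$ \textbf{reduced} if it is matching lean, $F \ne \top$, $\bot \notin F$, every literal over $\var(F)$ occurs at least twice, and no occurrence is deletable with $\vp_0$ empty. None of our reductions raises $n$ or $c$, and each lowers the pair $(n + c, \ell)$ lexicographically. Since $\ell \le nc$, we get:

\begin{corol}\label{cor:reduced}
In polynomial time, and without raising $\delta^*$, every $F$ can be transformed into a satisfiability-equivalent multi-clause-set which is $\top$, $\{\bot\}$ or reduced. If $F$ is reduced, then for every literal $x$ over $\var(F)$ we have
\begin{displaymath}
  \delta^*(\pab{x} * F) \le \delta(F) - \#_x(F) + 1 \le \delta(F) - 1.
\end{displaymath}
\end{corol}

\begin{corol}\label{cor:chain}
Let $F$ be reduced, and let $y_1, \dots, y_g$ be literals with distinct variables from $\var(F)$, such that $F$ implies $y_{i+1} \to y_i$ for all $i < g$. Then in polynomial time we either find a deletable occurrence, or conclude $\delta^*(\pab{y_1, \dots, y_g} * F) \le \delta(F) - g$.
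\end{corol}
\begin{proof}
Apply Lemma \ref{lem:gain} with $x = y_i$ and $\vp_0 = \pab{y_1, \dots, y_{i-1}}$, for $i = 1, \dots, g$.
\end{proof}

\section{The structure of forced literals}
\label{sec:forced}

Throughout this section $F$ is satisfiable and matching lean, with $\delta(F) = k$. A literal is \textbf{forced} if it is true under every total satisfying assignment. So $\pab{x} * F$ is satisfiable iff $\ol x$ is not forced. Subsections \ref{sec:rigid} and \ref{sec:blocks} locate the forced literals with the help of a satisfying assignment. Subsection \ref{sec:twomatch} relates the result to an arbitrary maximum matching, which is all the algorithm will have.

\subsection{Rigid variables}
\label{sec:rigid}

By Lemma \ref{lem:known}, Part \ref{k:match} we can fix a total satisfying assignment $\psi$ and distinct clauses $E_v$ of $F$, one for each $v \in \var(F)$, such that $E_v$ contains the literal $t_v \in \{v, \ol v\}$ made true by $\psi$. For each of the $k$ other clauses choose a variable satisfying it under $\psi$. Let $W$ be the set of chosen variables, so $|W| \le k$.

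Define a digraph on $\var(F)$ with an arc $u \to v$ whenever $v \notin W$ and $u \in \var(E_v) \sm \{v\}$. The arc is \textbf{true} if $t_u \in E_v$, and \textbf{false} otherwise. Paths and cycles are directed and have no repeated vertices. A variable $x \notin W$ is \textbf{rigid} if
\begin{enumerate}
\item[(R1)] every path ending in $x$ has only false arcs, and
\item[(R2)] $x$ is not reachable from any cycle of false arcs.
\end{enumerate}
Let $X$ be the set of rigid variables. The next lemma uses flips along alternating paths, as in \cite{FKS} and \cite[Subsection 1.8.2]{K11}.

\begin{lem}\label{lem:rigid}
Every forced literal is of the form $t_x$ with $x \in X \cup W$.
\end{lem}
\begin{proof}
Forced literals are true under $\psi$. Consider $x \notin X \cup W$. If (R1) fails, take a path to $x$ containing a true arc, and let $S$ consist of the vertices after its last true arc. If (R1) holds and (R2) fails, let $S$ consist of a cycle of false arcs together with a path from it to $x$.

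In both cases $x \in S$ and $S \cap W = \emptyset$, and every $u \in S$ is entered by a false arc from $S$ or by a true arc from outside $S$. Flip $\psi$ on $S$. For $u \in S$, the clause $E_u$ is satisfied by the tail of that arc. For $u \notin S$, it is still satisfied by $t_u$. The remaining clauses are satisfied by $W$. So $t_x$ is not forced.
\end{proof}

\subsection{Blocks}
\label{sec:blocks}

A forced literal may depend on variables which are not rigid, as $v$ depends on $u$ in $\{v, u\}, \{v, \ol u\}$. We now group such variables around the rigid ones. Let $K$ be the set of variables outside $W$ from which $X$ is reachable; thus $X \subseteq K$. An \textbf{exit path} of $u \in K$ is a path from $u$ whose last vertex, and no other, is rigid.

\begin{lem}\label{lem:exit}
All exit paths of $u \in K$ end in the same variable $r(u)$.
\end{lem}
\begin{proof}
We use induction on the distance from $u$ to $X$. The claim is clear for $u \in X$. Otherwise $u$ still satisfies (R2), because it reaches a rigid variable. So there is a path $w \to u_1 \to \dots \to u$ whose first arc is true.

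Suppose some path from $u$ to a rigid $x$ avoids $w$. Then there is a path from $u_1$ to $x$ avoiding $w$, and prefixing the arc $w \to u_1$ contradicts (R1) for $x$. Hence $w \ne u$ lies on every path from $u$ to $X$. In particular $w$ is entered by an arc, so $w \in K$, and $w$ is closer to $X$ than $u$. Every exit path of $u$ ends with an exit path of $w$, and the induction hypothesis applies.
\end{proof}

For $x \in X$ let $B_x := r^{-1}(x)$ be the \textbf{block} of $x$. Let $I_x := B_x \sm \{x\}$, and let $H_x$ be the family of clauses $E_u$ with $u \in B_x$. The blocks partition $K$, and the exit paths of members of $B_x$ stay within $B_x$.

\begin{lem}\label{lem:block}
Consider $x \in X$.
\begin{enumerate}
\item\label{b:var} $\var(H_x) \subseteq I_x \cup X \cup W$.
\item\label{b:sign} The variable $x$ occurs in $H_x$ only as $t_x$. Any other $y \in X$ occurs in $H_x$ only as $\ol{t_y}$.
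\item\label{b:acyc} The relation ``$y \ne y'$ and $y \in \var(H_{y'})$'' on $X$ is acyclic.
\item\label{b:unsat} Every total assignment satisfying $H_x$ makes true some literal of $H_x$ whose variable is not in $I_x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y$ occur in $E_u$, where $u \in B_x$ and $y \ne u$. Consider the arc $y \to u$ followed by an exit path of $u$.

If $y \notin X \cup W$, this walk contains an exit path of $y$ ending in $x$, which gives Part \ref{b:var}. If $y \in X \sm \{x\}$, the walk is a path, and all its arcs are false by (R1). If $y = x$, the walk is a cycle whose arcs after the first are false, so the first is true by (R2). This gives Part \ref{b:sign}. A cycle of the relation in Part \ref{b:acyc} would give a closed walk of false arcs through a rigid variable, contradicting (R2).

Suppose $\theta$ violates Part \ref{b:unsat}, and call $u$ \emph{flipped} if $\theta(u) \ne \psi(u)$. We construct arbitrarily long paths $u_i \to \dots \to u_0 = x$ in which $u_1, \dots, u_i \in I_x$ are flipped, which is absurd. Given such a path, $\theta$ satisfies a literal of $E_{u_i}$, whose variable $u$ lies in $I_x$. We have $u \ne u_i$, since either $i = 0$ or $\theta$ falsifies $t_{u_i}$. So $u \to u_i$ is an arc, and it is false iff $u$ is flipped. If $u$ were on the path, it would be flipped, and we would have a cycle of false arcs, contradicting (R2). So the arc extends the path. It is false by (R1), and thus $u$ is flipped.
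\end{proof}

\subsection{Comparison with another matching}
\label{sec:twomatch}

Now fix any maximum matching $v \mapsto C_v$ of the variables to clauses of $F$. After flipping signs we may assume $v \in C_v$ for all $v$. A \textbf{descent} of length $m$ from $z_0$ is a sequence $z_0, \dots, z_m$ of distinct variables with $z_{i+1} \in \var(C_{z_i})$ for all $i < m$. It is \textbf{negative} if $\ol{z_{i+1}} \in C_{z_i}$ for all $i < m$.

Let $K_0$ be the set of $z \in K$ such that $C_z = E_u$ for some $u \in K$. For such $z$ put $\pi(z) := u$ and $\beta(z) := r(u)$, so that $C_z$ belongs to $H_{\beta(z)}$.

There are $|K|$ clauses $E_u$ with $u \in K$, and their variables lie in $K \cup W$. At most $k$ of these clauses are not of the form $C_z$, and at most $k$ are of the form $C_z$ with $z \in W$. Hence $|K \sm K_0| \le 2k$. The injection $\pi: K_0 \to K$ decomposes $K$ into cycles and at most $2k$ maximal sequences $z, \pi(z), \pi^2(z), \dots$, each ending in $K \sm K_0$.

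The set $Q$ of \textbf{exceptional} variables consists of $W$, of $K \sm K_0$, and of the last rigid variable (if any) of each of these sequences. Thus
\begin{equation}\label{eq:Q}
  |Q| \le 5k.
\end{equation}

\begin{lem}\label{lem:step}
Consider $z \in K \sm Q$ and $y \in \var(C_z) \sm Q$. Then $y \in K$, and:
\begin{enumerate}
\item\label{s:inner} If $y$ is not rigid, then $y \in I_{\beta(z)}$ and $\beta(y) = \beta(z)$.
\item\label{s:true} If $y$ is rigid and $t_y \in C_z$, then $y = \beta(z)$.
\item\label{s:neg} If $y$ is rigid, $y \ne \beta(z)$ and $\ol y \in C_z$, then $t_y = y$ and $\beta(y) = y$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{lem:block}, Part \ref{b:var} gives $y \in K$. If $y$ is not rigid, it gives $y \in I_{\beta(z)}$ and, applied to $C_y$, also $y \in I_{\beta(y)}$. As blocks are disjoint, Part \ref{s:inner} follows. Part \ref{s:true} follows from Lemma \ref{lem:block}, Part \ref{b:sign}. In the situation of Part \ref{s:neg}, Part \ref{s:true} gives $t_y = y$. Then $t_y \in C_y$, and Part \ref{s:true} with $z = y$ gives $\beta(y) = y$.
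\end{proof}

\begin{lem}\label{lem:orbit}
If $\ol v$ is forced, then there is a descent from $v$ to $Q$ whose steps, except possibly the last, are negative.
\end{lem}
\begin{proof}
We may assume $v \notin Q$. Then $v$ is rigid with $t_v = \ol v$, and so $\pi(v) \ne v$. Let $z_i := \pi^i(v)$. For $z \in K_0$ with $\pi(z) \ne z$ we have the arc $z \to \pi(z)$, which is true iff $t_z = z$.

If the sequence $(z_i)$ returned to $v$, it would form a cycle. The first arc of this cycle is false, and the others are false by (R1), contradicting (R2). So the sequence ends, and its last rigid member $z_j$ lies in $Q$. By (R1) for $z_j$ we have $t_{z_i} = \ol{z_i}$ for all $i < j$. Since $t_{z_i} \in E_{z_i} = C_{z_{i-1}}$ for $1 \le i \le j$, the sequence $z_0, \dots, z_j$ is the required descent.
\end{proof}

\section{Finding a safe literal}
\label{sec:safe}

We now look for a literal whose complement is not forced. The procedure knows the matching $v \mapsto C_v$, but none of $\psi$, $K$ and $Q$. Fix an integer $q \ge 8$, and let
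\begin{displaymath}
  g := \lceil q \ln q \rceil, \qquad L := 2 q^2 g^2, \qquad \kappa := 5q \, (2g)^{qL}.
\end{displaymath}

\subsection{Three types of variables}
\label{sec:types}

Let $F$ be matching lean, with $v \mapsto C_v$ as in Subsection \ref{sec:twomatch}. Call a variable $v$ \textbf{shallow} if every variable reachable from $v$ by a negative descent is reachable by one of length less than $L$.

If $v$ is not shallow, breadth-first search gives a negative descent $P(v) = (x_0, \dots, x_L)$ from $x_0 = v$ which is a shortest negative descent to $x_L$. In particular
\begin{equation}\label{eq:short}
  \ol{x_j} \notin C_{x_i} \quad \text{for } j > i + 1.
\end{equation}
For $0 \le a < L$, an \textbf{$a$-leg} is a variable of $C_{x_a}, \dots, C_{x_{L-1}}$ which is not among $x_a, \dots, x_L$. We call $v$ \textbf{bushy} if for some $a$ there are at least $q$ different $a$-legs. In this case we fix such an $a$ and $q$ such legs, and for each of them one literal with which it occurs in these clauses. These are the \textbf{leg literals} of $v$. If $v$ is neither shallow nor bushy, it is \textbf{thin}.

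A pair $i < j$ is a \textbf{link} of $P(v)$ if the clauses $C_{x_i}, \dots, C_{x_{j-1}}$ imply $x_j \to x_i$. These clauses have maximal deficiency $0$, and at most $2$ after setting $x_i$ and $x_j$. So links can be recognised in polynomial time by Lemma \ref{lem:known}, Part \ref{k:sz}. A \textbf{chain} is a sequence $i_1 < \dots < i_g$ in which all consecutive pairs are links of the same $P(v)$. Chains, too, can be found in polynomial time.

For the rest of this section assume that $F$ is satisfiable with $\delta(F) = k$, that every literal occurs at most $g$ times, and that there is no chain. A variable is \textbf{$m$-clean} if no descent of length at most $m$ from it meets $Q$. We treat the three types in turn.

\begin{lem}\label{lem:shallow}
If $v$ is shallow and $L$-clean, then $\ol v$ is not forced.
\end{lem}
\begin{proof}
Otherwise Lemma \ref{lem:orbit} gives a descent from $v$ to $Q$. Its last variable but one is reachable by a negative descent of length less than $L$, so $v$ is not $L$-clean.
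\end{proof}

\begin{lem}\label{lem:bushy}
If $v \in K$ is bushy and $L$-clean, then the variables of all its leg literals lie in $K$, and at most one leg literal is forced.
\end{lem}
\begin{proof}
By Lemma \ref{lem:step}, all $x_i$ and all legs lie in $K \sm Q$. If a forced leg literal occurs in $C_{x_i}$, then its variable is $\beta(x_i)$, by Lemma \ref{lem:rigid} and Lemma \ref{lem:step}, Part \ref{s:true}. So it suffices to show that the values $\beta(x_i)$, $a \le i < L$, include at most one variable outside $\{x_a, \dots, x_L\}$.

Let $i \ge a$ be the first index where $\beta(x_i)$ is such a variable, and follow the descent from there. At non-rigid variables the value of $\beta$ does not change (Lemma \ref{lem:step}, Part \ref{s:inner}). The first rigid $x_j$ with $j > i$ differs from $\beta(x_{j-1}) = \beta(x_i)$, so $\beta(x_j) = x_j$ by Part \ref{s:neg}. The next rigid variable differs from $x_j$, so Part \ref{s:neg} applies again, and so on. Hence all later values of $\beta$ equal $\beta(x_i)$ or lie in $\{x_a, \dots, x_L\}$.
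\end{proof}

\begin{lem}\label{lem:thin}
If $v$ is thin and $L$-clean, then at most $L/q$ of the positive literals $x_0, \dots, x_{L-1}$ are forced.
\end{lem}
\begin{proof}
Let $a < L$ be the least index such that the literal $x_a$ is forced; if there is none, we are done. Then $x_a$ is rigid with $t_{x_a} = x_a$, and $\beta(x_a) = x_a$ by Lemma \ref{lem:step}, Part \ref{s:true}. Let $a = a_0 < \dots < a_m \le L$ be the indices from $a$ on at which the variable is rigid, and put $y_s := x_{a_s}$. By Lemma \ref{lem:rigid} it suffices to show $m + 1 \le L/q$.

Following the descent with Lemma \ref{lem:step}, we see that $t_{y_s} = y_s$ and $\beta(y_s) = y_s$ for all $s$. Also, each non-rigid $x_i$ with $i > a$ lies in $I_{y_s}$ and has $\beta(x_i) = y_s$, where $y_s$ is the last rigid variable before it. For $s < m$ let $Z_s := \{x_i : a_s \le i < a_{s+1}\}$. The clauses $C_z$ with $z \in Z_s$ then belong to $H_{y_s}$. Call $s$ \emph{plain} if none of them contains an $a$-leg.

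\emph{Claim: if $s$ is plain, then $(a_s, a_{s+1})$ is a link.}

All variables of the clauses $C_z$, $z \in Z_s$, are among $x_a, \dots, x_L$. A non-rigid one lies in $I_{y_s}$, and hence in $Z_s$. A rigid one $y_{s'} \ne y_s$ occurs negatively, by Lemma \ref{lem:block}, Part \ref{b:sign}. Here $s' > s + 1$ is excluded by \eqref{eq:short}. Also $s' < s$ is excluded by Lemma \ref{lem:block}, Part \ref{b:acyc}, since $y_{j+1} \in \var(H_{y_j})$ for all $j < m$. So these clauses use only variables from $Z_s \cup \{y_{s+1}\}$.

For $z \in Z_s$ we have $\pi(z) \in B_{y_s} \cap \var(C_z) \subseteq Z_s$. Thus $\pi$ permutes $Z_s$, and the clauses in question are exactly the $E_z$ with $z \in Z_s$. Consequently every arc from $B_{y_s}$ into $Z_s$ starts in $Z_s$. Going backwards along exit paths from $y_s \in Z_s$ shows $Z_s = B_{y_s}$. Our clauses therefore make up all of $H_{y_s}$. By Lemma \ref{lem:block}, Part \ref{b:sign}, the only literals of $H_{y_s}$ with variables outside $I_{y_s}$ are $y_s$ and $\ol{y_{s+1}}$. Part \ref{b:unsat} of that lemma now proves the claim.

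There are fewer than $q$ different $a$-legs, and each occurs in at most $2g$ clauses. So at most $2g(q-1)$ indices $s$ are not plain. They split $y_0, \dots, y_m$ into at most $2gq$ runs of consecutively linked variables. As there is no chain, each run has fewer than $g$ members. Hence $m + 1 \le 2qg^2 = L/q$.
\end{proof}

\subsection{The random walk}
\label{sec:walk}

Lemma \ref{lem:bushy} says nothing about variables outside $K$, and the procedure cannot recognise $K$. We get around this by iteration, using that a clean walk can enter $K$ only once.

\begin{thm}\label{thm:safe}
Let $F$ be boolean, satisfiable and matching lean, with $n(F) \ge \kappa \cdot \delta(F) > 0$. Assume that every literal occurs at most $g$ times and that there is no chain. Then the following procedure outputs a literal $x$ such that $\pab{x} * F$ is satisfiable with probability at least $1 - 4/q$.
\begin{enumerate}
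\item Choose $v_1 \in \var(F)$ uniformly at random.
\item For $j = 1, \dots, q$:
  \begin{enumerate}
  \item If $v_j$ is shallow, output the literal $v_j$ and stop.
  \item If $v_j$ is thin, with $P(v_j) = (x_0, \dots, x_L)$, output $\ol{x_i}$ for a uniformly random $i \in \{0, \dots, L-1\}$ and stop.
  \item If $v_j$ is bushy, choose one of its $q$ leg literals $l_j$ uniformly at random, and let $v_{j+1} := \var(l_j)$.
  \end{enumerate}
\item Output $\ol{l_j}$ for a uniformly random $j \in \{1, \dots, q\}$.
\end{enumerate}
\end{thm}
\begin{proof}
The procedure fails iff the complement of its output is forced. Each variable $u$ occurs in at most $2g - 1$ clauses other than $C_u$. So at most $\sum_{i=0}^{qL} (2g-1)^i \le (2g)^{qL}$ variables have a descent of length at most $qL$ to $u$. By \eqref{eq:Q}, the probability that $v_1$ is not $qL$-clean is at most $5k(2g)^{qL}/n(F) \le 1/q$.

Assume now that $v_1$ is $qL$-clean. Each $v_{j+1}$ is reached from $v_j$ by a descent of length at most $L$. So all $v_j$ with $j \le q$ are $L$-clean, and $v_{q+1} \notin Q$. By Lemmas \ref{lem:shallow} and \ref{lem:thin}, the probability of stopping in Step 2 with a failure is at most $1/q$.

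Let $N$ be the number of executed rounds $j$ in which a forced $l_j$ is chosen. By Lemma \ref{lem:bushy}, a round with $v_j \in K$ contributes to $N$ with conditional probability at most $1/q$, and it leads to $v_{j+1} \in K$. If $v_j \notin K$ and $l_j$ is forced, then $v_{j+1} \in X \subseteq K$ by Lemma \ref{lem:rigid}, so this happens at most once. Hence the expectation of $N$ is at most $2$, and the probability of reaching Step 3 and failing there is at most $2/q$. The three bounds add up to $4/q$.
\end{proof}

\section{The reduction to 3-SAT}
\label{sec:main}

We can now combine the parts. Let $s_q := 2g\kappa$. From the definitions in Section \ref{sec:safe} we have $\log s_q = O(q^5 \log^3 q)$.

\begin{thm}\label{thm:main}
There is a randomised algorithm which, given an integer $q \ge 8$ and a generalised multi-clause-set $F$ with $\delta^*(F) = k$, runs in time $\poly(\|F\|, q)$ and outputs a 3-CNF $F'$ with at most $s_q \cdot k$ clauses, such that:
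\begin{enumerate}
\item If $F$ is unsatisfiable, then so is $F'$.
\item If $F$ is satisfiable, then $F'$ is satisfiable with probability at least $2^{-8k/q}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:known}, Part \ref{k:bool} we may assume that $F$ is boolean with $\delta^*(F) \le k$. The algorithm is as follows.
\begin{enumerate}
\item Apply Corollary \ref{cor:reduced}. If the result is $\top$ or $\{\bot\}$, output it. Otherwise $F$ is now reduced; choose a maximum matching and the descents $P(v)$.
\item If some literal $x$ occurs more than $g$ times, let $\vp := \pab{x}$ and go to Step 4.
\item If there is no chain, go to Step 5. Otherwise apply Corollary \ref{cor:chain} to the literals $y_s := x_{i_s}$ of a chain. If a deletable occurrence is found, delete it and go to Step 1. If not, let $x := y_g$ and $\vp := \pab{y_1, \dots, y_g}$.
\item Replace $F$ by $\vp * F$ with probability $1/q$, and by $\pab{\ol x} * F$ otherwise. Go to Step 1.
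\item If $n(F) \ge \kappa k$, obtain a literal $x$ by the procedure of Theorem \ref{thm:safe}, replace $F$ by $\pab{x} * F$, and go to Step 1.
\item Output $F$, with its long clauses split into clauses of length $3$ by new variables in the usual way.
\end{enumerate}

No step raises $\delta^*$, and by Corollary \ref{cor:reduced} each random step lowers it. Every return to Step 1 lowers $(n + c, \ell)$ lexicographically without raising $n$ or $c$, so the running time is polynomial. In Step 6 every variable occurs at most $2g$ times and $\bot \notin F$, so the output has at most $\ell(F) \le 2g\kappa k$ clauses. Each step either preserves satisfiability in both directions or assigns variables, which gives Part 1.

For Part 2 let $p := 1 - 4/q$. We show that from a satisfiable current $F$ with $\delta^*(F) = h$ the output is satisfiable with probability at least $p^h$. We use induction on the largest possible number of remaining steps. The deterministic steps are clear.

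In Step 5 satisfiability survives with probability at least $p$ by Theorem \ref{thm:safe}, and the maximal deficiency falls to at most $h - 1$.

In Step 4 at least one of $\pab{\ol x} * F$ and $\vp * F$ is satisfiable, because $F$ and $x$ together imply all literals set by $\vp$. Their maximal deficiencies are at most $h - 1$ and $h - g$ respectively, by Corollaries \ref{cor:reduced} and \ref{cor:chain}. If the first is satisfiable, the success probability is at least $(1 - 1/q)\,p^{h-1} \ge p^h$. If the second is, it is at least $p^{h-g}/q \ge p^h$, since $p^g \le e^{-4g/q} \le 1/q$.

Finally $p \ge 2^{-8/q}$, because $1 - t \ge 4^{-t}$ for $0 \le t \le 1/2$.
\end{proof}

In the following, randomised algorithms have error probability at most $1/3$.

\begin{corol}\label{cor:transfer}
Suppose that satisfiability of 3-CNFs with at most $M$ clauses is decidable in deterministic or randomised time $T(M) \ge 1$. Let $q \ge 8$. For a generalised multi-clause-set $F$ with $\delta^*(F) = k$, in randomised time
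\begin{displaymath}
  2^{8k/q} \cdot T(s_q k) \cdot \poly(\|F\|, q)
\end{displaymath}
we can decide satisfiability and minimal unsatisfiability, and compute a maximal autarky and the lean kernel.
\end{corol}
\begin{proof}
For satisfiability, run the algorithm of Theorem \ref{thm:main} independently $2 \lceil 2^{8k/q} \rceil$ times, and accept iff some output is satisfiable. A satisfiable input is missed with probability at most $e^{-2}$. If the 3-SAT algorithm is randomised, repeat each call $O(k+1)$ times and take the majority.

Minimal unsatisfiability needs $c(F) + 1$ satisfiability tests on sub-families of $F$. The remaining tasks need polynomially many tests, by Theorem \ref{thm:oracle}. Repetition makes all answers simultaneously correct with probability at least $2/3$. We abort a run which exceeds the bounds of Theorem \ref{thm:oracle}; this can happen only after a wrong answer.
\end{proof}

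So at the level of subexponential time, the maximal deficiency is as good a parameter as the number of clauses of a 3-CNF:

\begin{corol}\label{cor:equiv}
The following are equivalent, where each statement asserts the existence of a randomised algorithm for every $\ve > 0$, and $F$ ranges over generalised multi-clause-sets.
\begin{enumerate}
\item Satisfiability of 3-CNFs with $M$ clauses is decidable in time $O(2^{\ve M})$.
\item Satisfiability of $F$ is decidable in time $2^{\ve \delta^*(F)} \cdot \poly(\|F\|)$.
\item Leanness of $F$ is decidable in time $2^{\ve \delta^*(F)} \cdot \poly(\|F\|)$.
\item A maximal autarky for $F$ is computable in time $2^{\ve \delta^*(F)} \cdot \poly(\|F\|)$.
\end{enumerate}
\end{corol}
\begin{proof}
Assume Part 1. Take $q := \max(8, \lceil 16/\ve \rceil)$ and use Part 1 with exponent $\ve/(2s_q)$. Then Corollary \ref{cor:transfer} gives Parts 2 and 4. Clearly Part 4 implies Part 3.

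Since $\delta^*(F) \le c(F)$, Part 2 implies Part 1. Finally, \cite[Lemma 1.4.2]{K11} computes $\na(F)$ from polynomially many leanness tests on multi-clause-sets with at most $c(F)$ clauses. As $F$ is satisfiable iff $\na(F) = \top$, Part 3 implies Part 1.
\end{proof}

\begin{corol}\label{cor:subexp}
Assume (S). For a generalised multi-clause-set $F$ let $k := \max(\delta^*(F), 16)$. In randomised time
\begin{displaymath}
  2^{O(k/(\log\log k)^{1/6})} \cdot \poly(\|F\|)
\end{displaymath}
we can decide satisfiability and minimal unsatisfiability of $F$, and compute a maximal autarky and the lean kernel.
\end{corol}
\begin{proof}
Apply Corollary \ref{cor:transfer} with $q := \max(8, \lfloor (\log\log k)^{1/6} \rfloor)$. Then $\log s_q = o(\log\log k)$, that is, $s_q = (\log k)^{o(1)}$. By (S) we have $T(s_q k) = 2^{O(k/(\log k)^{1/3})}$, which is absorbed by $2^{O(k/q)}$.
\end{proof}

\section{Conclusion and open problems}
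\label{sec:open}

For the parameter $\delta^*$, computing a maximal autarky is no harder than deciding satisfiability. Both tasks reduce, at subexponential cost, to 3-CNFs of size linear in the parameter. Three questions remain.

\begin{enumerate}
\item \emph{Derandomisation.} Does a deterministic subexponential algorithm for 3-SAT give deterministic time $2^{o(k)} \cdot \poly$? Our deterministic bound is $2^k \cdot \poly$. Step 4 in the proof of Theorem \ref{thm:main} can be replaced by ordinary branching, so the difficulty lies in Step 5. There the set of forced literals changes with every choice made.
\item \emph{The rate.} Can $s_q$ be made polynomial in $q$? With (S) this would give time $2^{k/(\log k)^{\Omega(1)}} \cdot \poly$. The exponential size of $s_q$ comes only from counting the variables which are not clean, in the proof of Theorem \ref{thm:safe}.
\item \emph{Kernels.} Can $F$ be reduced in polynomial time to a single satisfiability-equivalent clause-set of size polynomial in $\delta^*(F)$? Corollaries \ref{cor:reduced} and \ref{cor:chain} bound the literal degrees and the lengths of known implication sequences in terms of $\delta^*(F)$, but they do not bound the number of variables.
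\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AL} R.~Aharoni and N.~Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. \emph{Journal of Combinatorial Theory, Series A}, 43(2):196--204, 1986.

\bibitem{ABB} V.~Alferov, I.~Bliznets and K.~Brilliantov. Parameterization of (partial) maximum satisfiability above matching in a variable-clause graph. In \emph{Proceedings of AAAI}, 2024.

\bibitem{Cla} Claude (Anthropic). Manuscript on the refutation of the Exponential Time Hypothesis, October 2026. Cited after \cite{KPSXZ}.

\bibitem{CGJ} R.~Crowston, G.~Gutin, M.~Jones, V.~Raman, S.~Saurabh and A.~Yeo. Fixed-parameter tractability of satisfying beyond the number of variables. arXiv:1212.0106, 2012.

\bibitem{FKS} H.~Fleischner, O.~Kullmann and S.~Szeider. Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference. \emph{Theoretical Computer Science}, 289(1):503--516, 2002.

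\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{KHB} B.~Kiesl, M.~Heule and A.~Biere. Truth assignments as conditional autarkies. In \emph{Proceedings of ATVA}, 2019.

\bibitem{K00} O.~Kullmann. An application of matroid theory to the SAT problem. In \emph{Proceedings of the 15th IEEE Conference on Computational Complexity}, pages 116--124, 2000.

\bibitem{K11} O.~Kullmann. Constraint satisfaction problems in clausal form. arXiv:1103.3693, 2011.

\bibitem{KLM} O.~Kullmann, I.~Lynce and J.~Marques-Silva. Categorisation of clauses in conjunctive normal forms: Minimally unsatisfiable sub-clause-sets and the lean kernel. In \emph{Proceedings of SAT}, 2006.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

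\bibitem{OAI} OpenAI. Manuscript on the refutation of the Exponential Time Hypothesis, October 2026. Cited after \cite{KPSXZ}.

\bibitem{Sz} S.~Szeider. Minimal unsatisfiable formulas with bounded clause-variable difference are fixed-parameter tractable. \emph{Journal of Computer and System Sciences}, 69(4):656--674, 2004.

\end{thebibliography}

\end{document}
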